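# Generalized quadrangles with regular points and lines are mixed: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Struyve and Van Maldeghem characterized the mixed quadrangles by the regularity of their points and lines together with a Little Desargues or Veblen–Young axiom. We give a short, self-contained proof that uses no theory of Moufang polygons. It shows that regularity alone suffices, as had been conjectured.

## 1. Introduction

Throughout, Γ is a thick generalized quadrangle, finite or infinite. Non-collinear points, and non-concurrent lines, are *opposite*. The set $x^\perp$ consists of $x$ and the points collinear with it. For opposite $x,y$, the set $\{x,y\}^\perp$ is a *trace* at $x$, and $\{x,y\}^{\perp\perp}$ is a *span*. A trace at $x$ has exactly one point on each line through $x$.

An opposite pair $x,y$ is *regular* if every point collinear with two points of $\{x,y\}^\perp$ is collinear with all of them. A point is *regular* if all opposite pairs containing it are regular. Regular lines are defined dually. A *symmetry* about a line $A$ is a collineation fixing every line that meets $A$. A regular line $A$ is an *axis of symmetry* if its symmetries are transitive on $N\setminus A$ for every other line $N$ meeting $A$.

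**Mixed quadrangles.** Let $K^2\subseteq K'\subseteq K$ be fields of characteristic 2. Let $L$ be a $K'$-subspace of $K$ and $L'$ a $K^2$-subspace of $K'$. Assume that they contain 1 and generate the rings $K$ and $K'$ respectively. The *mixed quadrangle* $W(K,K';L,L')$ has the following points (round brackets), lines (square brackets) and incidences, where $a,a',b\in L$ and $k,k',l\in L'$:
$$(a,l,a')\ \mathrm I\ [a,l]\ \mathrm I\ (a)\ \mathrm I\ [\infty]\ \mathrm I\ (\infty)\ \mathrm I\ [k]\ \mathrm I\ (k,b)\ \mathrm I\ [k,b,k'],$$
$$(a,l,a')\ \mathrm I\ [k,b,k']\iff a'=ak+b\ \text{ and }\ k'=a^2k+l.$$

**Two axioms.** If $x$ is regular, two opposite points of $x^\perp$ lie in exactly one trace at $x$. A *triangle* consists of three traces at $x$ meeting pairwise in three distinct points. Let $A$ be a line through $x$.

- **(VY)** A trace meeting two sides of a triangle in distinct points meets the third side.
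- **(LD$_A$)** Suppose two triangles have no vertex on $A$, and corresponding vertices lie on a common line through $x$. If two pairs of corresponding sides meet on $A$, so does the third pair.

We write (LD) when (LD$_A$) holds for all $A$.

### Previous results

Struyve and Van Maldeghem [1, Main Results 1 and 2] proved:

> Γ is mixed if and only if all points and lines are regular and (LD) holds at every point. It is mixed with $L'=K'$ if and only if all points and lines are regular and (VY) holds at every point.

They construct symmetries from (LD). They then invoke Tent's theorem that half Moufang quadrangles are Moufang [3], and part of the Tits–Weiss classification [4]. For (VY) they also use Johnson's classification of subplane covered nets [5] and a characterization of Moufang planes [6].

They record the conjecture that regularity alone suffices [2, Appendix E, Problem 8]. I know of no earlier solution, and of no other proof of their theorem. Symplectic quadrangles are characterized in [7] and [8], under the hypothesis that any two traces at a point meet.

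### What is new

**Theorem 1.** *Γ is mixed if and only if all its points and lines are regular.*

**Theorem 2.** *In $W(K,K';L,L')$, axiom (LD) holds at every point, and (VY) holds at a given point if and only if $L'=K'$.*

Theorem 1 proves the conjecture. Theorem 2 is a short verification, also made in [1]. Together they contain the result quoted above. Their proofs (§§2–5) use no outside theorem and have two main steps.

1. Moving around a triangle of traces induces a permutation that behaves like an area. Two rules for this area force the symmetries to exist (§3).
2. The points outside a grid are permutations of a line, and these turn out to be Möbius transformations (§4).

The paper [1] also has versions in which only some elements are assumed regular. The appendix proves these too. It is not needed for Theorems 1 and 2. We do not revisit the results of [1] on centric triads and inversive planes.

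**Credit for ideas.** Viewing the points opposite a regular point as a cover of a net is familiar from finite geometry. So is the configuration behind (4) below; compare [9, 1.5.2]. Property (4) is the symmetry axiom of Minkowski planes, which Karzel used to characterize $\mathrm{PGL}_2(K)$ among sharply 3-transitive sets [10, 11]. The maps $h_a$ of §4 are the Hua maps of Moufang set theory [12].

## 2. Transport at a regular point

Fix a regular point $x$. Call the traces at $x$ *net points*, and call the points $u\in x^\perp\setminus\{x\}$ *net lines*. Say that $P$ lies on $u$ if $u\in P$. The *direction* of $u$ is the line $xu$, and net lines of equal direction are *parallel*.

Each net point lies on one net line of each direction, and two non-parallel net lines meet in one net point. Net points on a common net line are *joined*.

Let $F_P$ be the set of points opposite $x$ with trace $P$. Let $F_u$ be the set of lines through $u$ other than $ux$. If $P$ lies on $u$, then $y\mapsto yu$ is a bijection $F_P\to F_u$. Its inverse sends a line to its point collinear with a fixed $v\in P\setminus\{u\}$.

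For $P,Q$ on $u$ we obtain the *transport* $[PQ]:F_P\to F_u\to F_Q$. Distinct points $y\in F_P$ and $z\in F_Q$ are collinear exactly when $P,Q$ are joined and $[PQ]$ sends $y$ to $z$. In §§2–3 maps compose from left to right. We write $[PQR]=[PQ][QR]$, and so on.

**Lemma 1.**

**(a)** *Let $P$ be off the net line $w$, and let $Q$ on $w$ be joined to $P$. For $y,y'\in F_P$ there is exactly one $R$ on $w$, joined to $P$, such that $[PQRP]$ sends $y$ to $y'$.*

**(b) (Parallelograms.)** *If $PQRS$ is a parallelogram and one of its directions is a regular line, then $[PQR]=[PSR]$.*

**(c) (Sliding.)** *Suppose all points are regular. Let $PQR$ be a triangle, and let $S$ lie on the parallel to $PR$ through $Q$. If $S$ is joined to one of $P,R$, then it is joined to both, and $[PQR]=[PSR]$.*

*Proof.* For $y\in F_P$, let $y_Q,y_S,y_R$ denote its images under $[PQ],[PS],[PQR]$, where these are defined.

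(a) The point $y'$ is opposite $w$. So it is collinear with a unique point of the line $y_Qw$, and that point is not $w$. Its trace is the required $R$.

(b) Let $u=PQ$ and $u'=SR$ have the regular direction $A$. Let $v=QR$ and $v'=PS$ have direction $B$. The three lines $B$, $yu$, $y_Su'$ meet the opposite lines $A$ and $yv'$. The line $y_Qv$ meets the first two, hence the third. The intersection point is opposite $x$ and collinear with $v$ and $u'$. So it lies in $F_R$ and is the image of $y$ along both paths.

(c) By symmetry assume $S$ is joined to $P$. Put $u=PR$, and let $u'$ be its parallel through $Q$. Then $y,u',y_R\in\{u,y_Q\}^\perp$. The point $y_S$ is collinear with $y$ and $u'$, hence with $y_R$. ∎

## 3. Regularity gives symmetries

**Proposition 2.** *If all points and lines are regular, every line is an axis of symmetry.*

*Proof.* We prove the dual statement: the collineations fixing $x^\perp$ pointwise are transitive on every $F_u$.

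A transitive abelian permutation group is sharply transitive. Consequently, **a transitive set of commuting permutations is a sharply transitive group.**

**Step 1: triangles give involutions.** Complete a triangle $PQR$ to a parallelogram $PQSR$. By sliding, $S$ is joined to $P$. Parts (c), (b), (c) of Lemma 1 give, in turn,
$$[PQRP]=[PSRP]=[PSQP]=[PRQP]=[PQRP]^{-1}.$$

**Step 2: triangles on a given side form a group.** For joined $P\ne Q$, put
$$V(PQ)=\{[PQRP]: R\text{ joined to }P\text{ and }Q\}.$$
By sliding, we may restrict $R$ to any one net line through $P$ or $Q$ other than $PQ$. Choose one through $Q$. Then $V(PQ)$ is transitive by Lemma 1(a).

For $g=[PQRP]$ and $h=[PQR'P]$ we have $g^{-1}h=[PRR'P]$. So $g$, $h$ and $g^{-1}h$ all have square 1, and $g,h$ commute. Hence $V(PQ)$ is a sharply transitive group.

**Step 3: the group of two parallels.** Let $u,u'$ be parallel, and let $k,l$ range over the other directions. By Lemma 1(b), transport along every net line of direction $k$ gives the same bijection $\beta^k_{uu'}:F_u\to F_{u'}$. Clearly $\beta^k_{uu'}\beta^k_{u'u''}=\beta^k_{uu''}$. Put
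$$h_{kl}(u,u')=\beta^k_{uu'}\beta^l_{u'u},\qquad\text{so that}\qquad h_{lk}h_{km}=h_{lm}.$$
For $u\ne u'$ and $k\ne l$, this is transport around a triangle. It is a nontrivial involution by Step 1 and Lemma 1(a). In particular $h_{kl}=h_{lk}$.

For $u\neq u'$, let $V(u,u')$ be the set of all $h_{kl}(u,u')$. Suppose $P$ on $u$ and $Q$ on $u'$ are joined in direction $k$, and identify $F_P$ with $F_u$. Restricting $R$ to $u$ shows that $V(PQ)$ consists of the $h_{kl}(u,u')$ with this $k$. Being a group, it contains every $h_{lm}(u,u')$. Thus
$$V(PQ)=V(u,u').\tag{1}$$

From now on fix a direction $A$. The letter $u$ denotes net lines of direction $A$, and $k,l,m$ denote other directions. Given $k$, choose a net line $v$ of direction $k$ and identify $F_u=F_{u\cap v}=F_v$ for all $u$. In this *$k$-identification*, $\beta^k=1$ and $V(u,u')=\{\beta^l_{uu'}:l\neq A\}$. Hence, for distinct $u,u',u''$,
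$$V(u,u')=V(u',u),\qquad V(u,u'')\subseteq V(u,u')V(u',u'').\tag{2}$$

**Step 4: these groups coincide.** Let $u_0,u_1,u_2$ be distinct. Put $V_i=V(u_0,u_i)$ for $i=1,2$, and $h_{kl}(u)=h_{kl}(u_0,u)$. We show that $V_1=V_2$.

We first claim that for $k\ne l$ there is a unique $u_3=u_3(k,l)$ with
$$h_{kl}(u_3)=h_{kl}(u_1)\,h_{kl}(u_2),\tag{3}$$
and that $V(u_2,u_3)=V_1$ and $V(u_1,u_3)=V_2$ in the $k$-identification.

In that identification $h_{kl}(u)=\beta^l_{u_0u}$. Uniqueness follows because $\beta^l_{uu'}\ne1$ for $u\ne u'$.

For existence, we translate a triangle along $v$. Put $P_i=u_i\cap v$. Take $Q$ on $u_1$ with $P_0Q$ of direction $l$, and let $v'$ be the parallel to $v$ through $Q$. Take $Q'$ on $v'$ with $P_2Q'$ of direction $l$. Let $u_3$ be the net line of direction $A$ through $Q'$; note that $u_3\ne u_2$. Then
$$\beta^l_{u_0u_1}=h_{lA}(v,v')=\beta^l_{u_2u_3},$$
and by (1),
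$$V_1=V(P_0Q)=V(v,v')=V(P_2Q')=V(u_2,u_3).$$
Thus $h_{kl}(u_3)=h_{kl}(u_2)h_{kl}(u_1)$. All three terms have square 1, so the factors commute and (3) holds. Exchanging $u_1$ and $u_2$ gives the same $u_3$, by uniqueness. Hence $u_3\neq u_1$ and $V(u_1,u_3)=V_2$. This proves the claim.

There are now two cases.

*Case 1: $u_3=u_3(k,l)$ differs from $u_4=u_3(k,m)$ for some $k,l,m$.* Applying (2) through $u_2$ gives $V(u_3,u_4)\subseteq V_1$. Applying it through $u_1$ gives $V(u_3,u_4)\subseteq V_2$. All three groups are sharply transitive, so $V_1=V_2$.

*Case 2: $u_3(k,l)$ never depends on $l$.* It is symmetric in $k,l$ by (3), so one $u_3$ satisfies (3) for all $k,l$. Expanding $h_{lm}(u_3)=h_{lk}(u_3)h_{km}(u_3)$ gives
$$h_{lk}(u_1)\,h_{km}(u_1)\,h_{lk}(u_2)\,h_{km}(u_2)=h_{lk}(u_1)\,h_{lk}(u_2)\,h_{km}(u_1)\,h_{km}(u_2).$$
Cancelling the outer factors shows that $V_1$ commutes with $V_2$. So $V_1\cup V_2$ is sharply transitive, and again $V_1=V_2$.

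**Step 5: the symmetries.** Fix a $k$-identification. Also identify each $F_P$ with $F_u$, where $u$ is the net line of direction $A$ through $P$. By Step 4, all the groups $V(u,u')$ equal one transitive abelian group $V$. Every transport is the identity or some $\beta^l_{uu'}$, so it lies in $V$.

Let $g\in V$ act on all the sets $F_P$ simultaneously, fixing $x^\perp$ pointwise. It preserves traces and commutes with transport, so it and its inverse preserve collinearity. Lines are the maximal sets of pairwise collinear points, so $g$ is a collineation. Finally, $V$ is transitive on each $F_P$, hence on $F_w$ for every net line $w$. ∎

## 4. Symmetries give coordinates

**Proposition 3.** *If all points are regular and all lines are axes of symmetry, then Γ is mixed.*

*Proof.* Maps now compose from right to left.

**Step 1: points as permutations.** Since lines are regular, two opposite lines $M,N$ determine a grid, with rows $\{M,N\}^{\perp\perp}$ and columns $\{M,N\}^\perp$. The points on these lines are the intersections $\langle i,j\rangle$ of a row $i$ and a column $j$. Let Ω be the set of all other points. It is nonempty by thickness.

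A point $x\in\Omega$ is collinear with one point $\langle i,x(i)\rangle$ of each row, and with one point of each column. So it defines a bijection from rows to columns. This bijection determines $x$. Indeed, if $y\ne x$ gave the same one, then for $i\ne j$ the point $\langle i,x(j)\rangle$ would be collinear with exactly two of the points $\langle r,x(r)\rangle\in\{x,y\}^\perp$, contrary to regularity.

Label rows and columns by one set $I$ so that some element of Ω is the identity. Then Ω is a set of permutations of $I$. For distinct $x,y\in\Omega$,
$$x,y\text{ are collinear}\iff x^{-1}y\text{ is an involution}\iff x^{-1}y\text{ swaps two elements}.\tag{4}$$
To see this, let $i\ne j$. The points $x$, $\langle i,x(j)\rangle$, $\langle j,x(i)\rangle$ lie in $\{\langle i,x(i)\rangle,\langle j,x(j)\rangle\}^\perp$. If $y$ is collinear with two of them, it is collinear with the third. This gives (4).

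The symmetries about row $i$ fix all columns. They induce a group $U_i$ on the rows, fixing $i$ and transitive on $I\setminus\{i\}$. The orbit of $x\in\Omega$ is $xU_i$. It consists of the line joining $x$ to $\langle i,x(i)\rangle$, with that grid point removed.

The symmetries about column $x(i)$ describe the same set as $U'_{x(i)}x$, where $U'_j$ is the corresponding group for column $j$. Taking $x=1$ gives $U_i'=U_i$. Therefore
$$\Omega U_i=\Omega=U_i\Omega,\qquad xU_ix^{-1}=U_{x(i)}\quad(x\in\Omega).\tag{5}$$
By (4), $U_i$ has exponent 2. So it is abelian and sharply transitive on $I\setminus\{i\}$.

**Step 2: a commutative ring.** Choose distinct $\infty,0,1\in I$. Give $L=I\setminus\{\infty\}$ the addition, with zero $0$, for which $U_\infty$ consists of the maps $\tau_a:z\mapsto z+a$. Let $T$ be the set of elements of Ω fixing $0$ and $\infty$. By (5) they are additive on $L$.

For $a\in L\setminus\{0\}$, let $\sigma_a\in U_a$ be the element swapping $0$ and $\infty$. Put
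$$\sigma=\sigma_1,\qquad h_a=\sigma_a\sigma\in T,\qquad h_0=0.$$

For $s,t\in T$, apply (4) to $s$ and $t\sigma_a$. It shows that conjugation by $\sigma_a$ inverts $s^{-1}t$. In particular it inverts $s$ and $t$, so $st^{-1}=t^{-1}s$. Also $t^{-1}=\sigma t\sigma\in T$.

Thus $T$ generates a commutative ring $E\subseteq\operatorname{End}(L)$ of characteristic 2, in which the elements of $T$ are units. From $\sigma_{ta}=t\sigma_at^{-1}$ and $\sigma_a(a)=a$ we get
$$h_{ta}=t^2h_a,\qquad \sigma(a)=h_a^{-1}a\qquad(t\in T,\ a\neq0).\tag{6}$$

**Step 3: $E$ is a field and $a\mapsto h_a$ is additive.** Put $d(a,b)=h_a+h_b+h_{a+b}$. We claim that $d(a,b)$ annihilates $a$, $b$ and $c=a+b$. It is symmetric in these three elements and vanishes if one of them is 0. So it suffices to treat $c$ when all three are nonzero.

The elements $\tau_a\sigma_a\tau_a$ and $\sigma\tau_{\sigma(a)}\sigma$ of $U_0$ both send $a$ to $\infty$, so they are equal. Evaluating at $b$ gives
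$$a+\sigma_a(c)=\sigma(\sigma(a)+\sigma(b)).$$
The right side is symmetric in $a,b$. Hence $\sigma_a(c)+\sigma_b(c)=c=\sigma_c(c)$, which says that $d(a,b)\sigma(c)=0$. The claim follows from (6).

For any $a,b,z\in L$, the claim gives $h_{b+z}z=(h_b+h_z)z$ and $h_{a+b+z}z=(h_{a+b}+h_z)z$. So $d(a,b+z)z=d(a,b)z$. Likewise $d(a,b+z)b=d(a,z)b$. Since $d(a,b+z)$ annihilates $b+z$, we obtain
$$d(a,b)z=d(a,z)b.$$
For $e\in E$ this yields $d(a,ea)z=e\,d(a,z)a=0$. Thus $h_{a+ea}=h_a+h_{ea}$.

Every element of $E$ is a sum of products of elements of $T$, and these products are units. Induction on the number of summands, starting from (6), now gives
$$h_{ea}=e^2h_a\qquad(e\in E,\ a\in L).$$
If $e\ne0$, choose $a$ with $ea\ne0$. Then $e^2h_a\in T$ is a unit, so $e$ is a unit. Hence $E$ is a field. For $a\neq0$, the relation $d(a,b)a=0$ now forces $d(a,b)=0$.

**Step 4: the parameters.** The map $a\mapsto\sqrt{h_a}$ is an $E$-linear embedding of $L$ into $E^{1/2}$, and it sends 1 to 1. Identify $L$ with its image. Then $h_a=a^2$ and $\sigma(a)=1/a$.

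Let $x\in\Omega$. If $x(\infty)=\infty$, then $\tau_{x(0)}x\in T$. Otherwise $\tau_{a'}x\tau_a\sigma\in T$, where $a=x^{-1}(\infty)$ and $a'=x(\infty)$. So, by (5), Ω consists exactly of the maps
$$z\mapsto kz+b,\qquad z\mapsto a'+\frac{l}{z+a}\qquad(k,l\in T;\ a,a',b\in L).\tag{7}$$

Put $L'=T\cup\{0\}$. We show that it is closed under addition. For distinct $s,t\in T$, the points $s$ and $t\sigma$ are collinear by (4). Let $w$ be the point of their line in $\langle1,\infty\rangle^\perp$. The points $s$ and $t\sigma$ have no common neighbour in row 1 or in column $\infty$. So $w\in\Omega$ and $w(1)=\infty$.

Now (4) gives $w(\infty)=s$ and $w(0)=t$. By (7), $w(z)=s+l/(z+1)$ with $l\in T$. Setting $z=0$ gives $s+t=l\in T$.

Let $K'=E$, and let $K$ be the ring generated by $L$. Then $K^2\subseteq K'\subseteq K$, so $K$ is a field. By (5), $a^2T=h_aT\subseteq T$ for nonzero $a\in L$, so $L'$ is a $K^2$-space. Thus $W=W(K,K';L,L')$ is defined.

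**Step 5: the isomorphism.** In any mixed quadrangle, represent the points $(\infty)$, $(a)$, $(k,b)$, $(a,l,a')$ by the pairwise non-proportional matrices
$$\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad\begin{pmatrix}1&a\\0&0\end{pmatrix},\quad\begin{pmatrix}k&b\\0&1\end{pmatrix},\quad\begin{pmatrix}a'&aa'+l\\1&a\end{pmatrix}.\tag{8}$$
Collinearity is then orthogonality for the nondegenerate alternating form $f(X,Y)=\operatorname{tr}(\operatorname{adj}(X)Y)$. This is read off from the incidences, except for two points $(a,l,a')$ and $(c,m,c')$ with $a\ne c$. For these, $f=(a+c)(a'+c')+l+m$. It vanishes exactly when $k=(l+m)/(a+c)^2\in L'$ satisfies $a'+c'=(a+c)k$, which is the condition for collinearity.

The invertible matrices in (8) give exactly the Möbius maps (7). The singular ones correspond bijectively to the grid points $\langle i,j\rangle$, where $i$ is the kernel and $j$ the image, viewed in the projective line $K\cup\{\infty\}$. For distinct matrices $X,Y$ in (8):

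- If both are invertible, then $f(X,Y)=0$ exactly when $X^{-1}Y$ induces an involution of $I$. This follows from Cayley–Hamilton and $|I|\geq3$.
- If $X$ is invertible and $Y$ corresponds to $\langle i,j\rangle$, then $f(X,Y)=0$ exactly when $X(i)=j$.
- If both are singular, then $f(X,Y)=0$ exactly when their kernels or their images agree.

By Step 1, these are the collinearity rules of Γ. Hence $\Gamma\cong W$. ∎

## 5. Proofs of Theorems 1 and 2

**Proof of Theorem 1.** If all points and lines are regular, Propositions 2 and 3 show that Γ is mixed.

Conversely, in the model (8) a trace lies in a 2-dimensional subspace, which any two of its points span. So all points of a mixed quadrangle are regular. Exchanging round and square brackets, and squaring the coordinates $a,a',b$, identifies the dual of $W(K,K';L,L')$ with $W(K',K^2;L',L^2)$. So all lines are regular too. ∎

**Proof of Theorem 2.** Every line $A$ is an axis of symmetry, by Proposition 2. In the situation of (LD$_A$), consider in each triangle the vertex common to the two given sides. Take a symmetry about $A$ sending the first of these vertices to the second. It fixes the points of $A$ and the lines through $x$. So it matches the two given sides, then the remaining vertices, then the third sides. The third sides therefore meet on $A$.

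The symmetries move any point to any collinear point, so they generate a point-transitive group. It thus suffices to examine (VY) at $(\infty)$. The traces there are
$$\{(a)\}\cup\{(k,ak+a'):k\in L'\},\qquad (a,a')\in L\times L.$$
View them as points $(a,a')$ of the affine plane over $K$. Two are joined exactly when their affine line has slope in $L'\cup\{\infty\}$. Axiom (VY) says that if $PQR$ and $PQS$ are triangles of the net, then $R,S$ are joined.

Suppose $L'=K'$, and translate $P$ to the origin. Then $Q$ lies in a subplane $cK'\times cK'$ for some $c\in K\setminus\{0\}$. This subplane also contains $R$ and $S$, so they are joined.

Conversely, assume (VY). The set $L'\setminus\{0\}$ is closed under inversion, since $n^{-1}=n^{-2}n$. For $m,n\in L'\setminus\{0,1\}$, take
$$P=(0,0),\quad Q=(0,1),\quad R=(1+n^{-1},0),\quad S=(1,m).$$
Then $RS$ has slope $mn$, so $mn\in L'$. Hence $L'$ is a ring, and $L'=K'$. ∎

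## Appendix. Assuming only some elements regular

Call a nonempty set of regular points *ample* if no span contains exactly one of them. Define ample sets of lines dually.

**Theorem 3** ([1, Theorems 6.2 and 6.3]). *Let $\mathcal S$ be an ample set of lines.*

**(a)** *If every $A\in\mathcal S$ contains a regular point at which (LD$_A$) holds, then Γ is mixed.*

**(b)** *Suppose an ample set $\mathcal O$ of points meets every line of $\mathcal S$, and (VY) holds at every point of $\mathcal O$. Then Γ is mixed with $L'=K'$.*

The hypotheses are stated as they are used in the proofs in [1]: $\mathcal S$ is nonempty, and in (a) the axiom is available for each $A\in\mathcal S$. The converses follow from Theorems 1 and 2 by taking all points and lines.

### Proof of (a)

Let $A\in\mathcal S$, and let $x\in A$ be the given point. We first show that $A$ is an axis of symmetry. Here maps compose from left to right.

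Let $k\ne l$ be lines through $x$ other than $A$. For $u\in A\setminus\{x\}$, the traces through $u$ define a bijection $k\setminus\{x\}\to l\setminus\{x\}$. These bijections form a sharply transitive set $\Pi_{kl}$. Axiom (LD$_A$) says that $\Pi_{kl}\Pi_{lm}=\Pi_{km}$ for distinct $k,l,m$.

We also have $\Pi_{kl}\Pi_{lk}\Pi_{kl}=\Pi_{kl}$. If a third line $m$ exists, substitute $\Pi_{lk}=\Pi_{lm}\Pi_{mk}$. Otherwise every point is on three lines. Then every line has three points, because a point off a grid through $A$ is joined to its rows by distinct lines. In that case $\Pi_{kl}$ contains both possible bijections.

So every composite of these maps from $k$ to $l\neq k$ lies in $\Pi_{kl}$. Hence two composites that agree at one point are equal. Given $v,v'\in k\setminus\{x\}$, define $\theta:v\pi\mapsto v'\pi$ for all composites $\pi$ starting at $k$, and let θ fix $A$ pointwise. This permutation of $x^\perp$ commutes with our bijections, so it permutes the traces.

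Extend θ to each $F_P$ by the transport from $P$ to $P\theta$, which has direction $A$. By Lemma 1(b), θ commutes with all transports. So θ is a symmetry about $A$ sending $v$ to $v'$. Transitivity passes to the other lines meeting $A$ by projection from $k$. Thus $A$ is an axis.

Close $\mathcal S$ under all collineations. It remains ample and consists of axes. If $M$ is opposite $A\in\mathcal S$, then $\{A,M\}^{\perp\perp}$ contains a second member of $\mathcal S$, and a symmetry about $A$ sends it to $M$. So $M\in\mathcal S$. Two concurrent lines have a common opposite line, so $\mathcal S$ contains all lines.

The collineation group is therefore point-transitive, and all points are regular. Proposition 3 applies. ∎

Part (b) follows from (a), Theorem 2 and the next two lemmas.

### When some traces are disjoint

**Lemma 4.** *If (VY) holds at a regular point $x$ and two traces at $x$ are disjoint, then (LD) holds at $x$.*

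*Proof.* Work with the points of $x^\perp\setminus\{x\}$. Write $a\parallel b$ if they lie on a common line through $x$. Otherwise write $ab$ for their trace.

*Planes.* Given a triangle, consider the traces meeting all three sides. Any two of them meet. Indeed, two that are not sides both avoid some vertex, and (VY) applies using the two sides at that vertex. So this family is the unique maximal family of pairwise meeting traces containing the triangle, and any triangle in it determines it. Call the family, together with the points on its traces, a *plane*.

By (VY), the trace through two points of a plane belongs to that plane. Consequently three points that are neither on one trace nor all parallel lie in exactly one plane.

We need the following property, familiar from the theory of subplane covered nets [5].

(∗) *If distinct planes α, β share two points $u,u'$ of a line $A$ through $x$, then $\alpha\cap A=\beta\cap A=\alpha\cap\beta$.*

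Uniqueness gives $\alpha\cap\beta\subseteq A$. Let $u''$ be a further point of $\alpha\cap A$. Choose a triangle $a,a_1,a_2$ in α with $u\in aa_1$, $u'\in aa_2$ and $u''\in a_1a_2$. On a trace of β through $u$, take $b\parallel a_1$ and $b_1\parallel a_2$.

In the plane of $u,a,b$, let $c=ab\cap a_1b_1$. Since $a\notin\beta$, we have $c\ne b_1$, so $c\nparallel a_2$. In the plane of $u',a,b$, let $b_2=ca_2\cap u'b$. Since $a_2\notin\beta$, we have $b_2\ne a_2$, so $b_2\nparallel b_1$.

The traces $a_1a_2$ and $b_1b_2$ lie in the plane of $a_1,a_2,b_1$, so they meet. Their common point lies in $\alpha\cap\beta\subseteq A$, so it is $u''$. This proves (∗).

*The axiom.* Take triangles with vertices $a_i\parallel b_i$ off $A$, lying in planes α and β. Suppose $a_1a_2,b_1b_2$ contain $u_3\in A$, and $a_2a_3,b_2b_3$ contain $u_1\in A$. Put $u_2=a_1a_3\cap A$.

First let $\alpha\ne\beta$. By (∗), $u_2\in\beta$, so $u_2b_1$ meets $u_1b_2$ in a point $c$. We need $c=b_3$, that is, $c\parallel a_3$. Let $\gamma_1,\gamma_2,\gamma_3$ be the planes of the triples
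$$u_1,a_2,b_2;\qquad u_2,a_1,b_1;\qquad u_3,a_1,b_1.$$
If $c\nparallel a_3$, then $a_3c$ lies in $\gamma_1$ and $\gamma_2$. Its point $d\parallel a_1$ lies in $\gamma_3$ by (∗). So $\gamma_1$ and $\gamma_3$ share $a_2,b_2,d$ and are equal. This plane contains all the $a_i$, so it is α. Then $b_2\in\alpha\cap\beta\subseteq A$, a contradiction.

If $\alpha=\beta$, choose $c_2\parallel a_2$ outside α. Such a point exists, since otherwise joining points would put everything in α and all traces would meet. Take $c_1\parallel a_1$ on $u_3c_2$ and $c_3\parallel a_3$ on $u_1c_2$. Now compare both triangles with $c_1c_2c_3$, using the first case. ∎

### When all traces meet

**Lemma 5.** *If $x$ lies in an ample set $\mathcal O$ and any two traces at $x$ meet, then (LD) holds at $x$.*

The maps $\varphi_q$ below come from [1, §5]. The argument there tacitly assumes $q\ne a$, which can fail if $\mathcal O$ contains collinear points. Steps 2 and 4 handle that possibility.

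*Proof.* If all points are regular, take $\mathcal O$ to be the whole point set. In any case, replace $\mathcal O$ by the connected component of $x$ under opposition. This preserves ampleness and leaves the whole point set unchanged.

For $p\in\mathcal O$, let $\Delta_p$ be the linear space on $p^\perp$ whose lines are the traces at $p$ and the lines through $p$. By hypothesis $\Delta_x$ is a projective plane. Planes of order at most 4 are Desarguesian, a classical fact. So assume its order $n$, possibly infinite, exceeds 4.

**Step 1: dualities.** Suppose $\Delta_p$ is a projective plane and $q\in\mathcal O$ is opposite $p$. Consider $w\mapsto w^\perp\cap p^\perp$ on $q^\perp$. For each $e\in\{p,q\}^\perp$, it maps the line $qe$ bijectively onto the lines of $\Delta_p$ through $e$, by §2. Hence it maps $q^\perp$ bijectively onto the lines of $\Delta_p$.

The pencil at $u$ corresponds to the line $u^\perp\cap q^\perp$ of $\Delta_q$. So $\Delta_q$ is the dual plane of $\Delta_p$. In particular, all the $\Delta_p$ are projective planes.

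**Step 2: if two traces at some $r\in\mathcal O$ cover $r^\perp\setminus\mathcal O$, then all points are regular.** Any inclusion between two traces at the same point is an equality. It follows that the two diagonals of an ordinary quadrangle are both regular pairs or both non-regular pairs. In particular, the trace of a non-regular pair contains no regular point.

Suppose all points of a line $\ell$ except possibly $f,g$ are regular. We show that $f$, and likewise $g$, is regular. Otherwise, some $w$ is collinear with two but not all points of a trace $\{f,y\}^\perp$. The pairs $(f,y)$, $(f,w)$, $(y,w)$ are then non-regular. So the neighbour on $\ell$ of both $y$ and $w$ is $g$.

For $t\in\{y,w\}^\perp\setminus\{g\}$, the pair $(g,t)$ is non-regular, so the neighbour of $t$ on $\ell$ is $f$. Hence $\{y,w\}^\perp\subseteq\{y,f\}^\perp$. Equality follows, contrary to the choice of $w$.

Under the hypothesis of this step, all points of $r^\perp$ are therefore regular. Every opposite pair has a common neighbour in the projective plane $\Delta_r$, so every such pair is regular.

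**Step 3: at most two orbits.** Let $P$ be a trace at $p\in\mathcal O$. By ampleness, $P=\{p,r\}^\perp$ with $r\in\mathcal O$. Let $G_P$ be the group of collineations of $\Delta_p$ fixing $P$ pointwise.

For $q\in\mathcal O$ opposite $p$ and $r$, Step 1 gives an isomorphism $\varphi_q:\Delta_r\to\Delta_p$. It sends $s$ to the point $a$ with $s^\perp\cap q^\perp=a^\perp\cap q^\perp$, so it fixes $P$ pointwise. All the images $\varphi_q(s)$ of a given $s$ thus lie in one $G_P$-orbit.

Let $s\in r^\perp\setminus P$ and $a\in p^\perp\setminus P$ be opposite. If their span contains $q\in\mathcal O\setminus\{s,a\}$, then $\{s,q\}^\perp=\{s,a\}^\perp=\{a,q\}^\perp$. It follows that $q$ is opposite $p$ and $r$, and that $\varphi_q(s)=a$. Such a $q$ exists if exactly one of $s,a$ lies in $\mathcal O$, or if $\mathcal O$ is the whole point set.

In the latter case, taking $s=r$ shows that $G_P$ is transitive off $P$. Otherwise put
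$$X=p^\perp\setminus(P\cup\mathcal O),\qquad Y=(p^\perp\cap\mathcal O)\setminus P.$$
Step 2 shows that $X\ne\emptyset$, and taking $s=r$ puts $X$ in one orbit. For $a\in Y$, Step 2 supplies $s\in r^\perp\setminus\mathcal O$ opposite both $a$ and $p$. So $Y$ lies in the orbit of $p$.

In both cases some $\varphi_q$ exists. Hence all the planes $\Delta_p$ are isomorphic and self-dual.

**Step 4: some $G_P$ is transitive off $P$.** Suppose not. Then $X$ and $Y$ are always the two orbits. Moreover $Y\ne\{p\}$, since otherwise $G_P$ would fix every line through $p$ and could not be transitive on $X$.

Suppose a span contains three points $a,q,r$ of $\mathcal O$. The last observation, applied in $\Delta_a$, gives $p\in\mathcal O\setminus\{a\}$ collinear with $a$ and opposite $r$. For this $p$ and $r$, we have $\varphi_q(r)=a\in Y$. But $r$ also has images in $X$, a contradiction.

Traces at $p$ are spans, so each contains 0 or 2 points of $\mathcal O$. Choose a trace $M$ containing two, and a trace $P$ avoiding both. The stabilizer of $M$ in $G_P$ permutes these two points. It does so faithfully, since a collineation with axis $P$ fixing two points off $P$ is trivial. But it is transitive on the other $n-2$ points of $M\setminus P$. So $n\le4$, a contradiction.

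**Step 5: elations.** Any two points of $\Delta_p$ avoid a common trace. So Steps 3 and 4 show that the collineation group of our plane is point-transitive. By self-duality it is also line-transitive. Hence, for every line, the collineations with that axis are transitive on the points off it. The dual statement holds as well.

In $\Delta_x$, let $A$ be a line through $x$, and let $N\ne N'$ be traces through $e\in A$. Choose a collineation $h$ with centre $x$ and $h(N)=N'$. It fixes $e$, so its axis $M$ passes through $e$.

If $M\ne A$, choose $g$ with axis $A$ and $g(M)=N$. Composing from right to left, replace $h$ by
$$h\,(gh^{-1}g^{-1})=(hgh^{-1})\,g^{-1}.$$
This still sends $N$ to $N'$. The left side shows that it has centre $x$, and the right side that it has axis $A$.

So all elations with centre $x$ and axis $A$ exist. Axiom (LD$_A$) follows as in the proof of Theorem 2. ∎
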